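# Decremental (k, z)-Clustering on Graphs in Almost-Linear Time

Claude

*Autonomous unpublished manuscript*

## Abstract

In $(k,z)$-clustering on a weighted undirected graph, one chooses $k$ vertices as centers so as to minimize the sum, over all vertices, of the $z$-th power of the distance to the nearest center. The cases $z=1$ and $z=2$ are $k$-median and $k$-means. Cruciani, Forster, and Skarlatos [2026] recently gave the first algorithm for this problem under edge updates. It supports insertions only, and its total update time is $\tilde O(k\,m^{1+o(1)}+k^{1+1/c}\,m)$ for any constant $c\ge1$.

We give the first algorithm for edge deletions. With high probability, against an oblivious adversary, it maintains a constant-factor approximation with at most $k$ centers in total time $m^{1+o(1)}$. This bound does not depend on $k$, and it is optimal up to the subpolynomial factor. A single data structure serves all values of $k$ and answers cost and assignment queries in polylogarithmic time. The same algorithm works under insertions. There it removes $k$ from the previous time bound, and it can be made to withstand an adaptive adversary.

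The algorithm is a reduction to polylogarithmically many partially dynamic single-source shortest paths instances. None of them has the current centers as its sources. Instead, they give each vertex a few bits that flip at most once, and we build the solution from these bits by local rules.

## 1 Introduction

Center-based clustering summarizes a data set by $k$ representatives. Its standard objective, $(k,z)$-clustering, charges each point the $z$-th power of its distance to the nearest representative. When the data is a network, the points are the vertices of a weighted graph and distances are lengths of shortest paths. Networks change, and one would like to update a good clustering without recomputing it.

**Static algorithms on graphs.** Thorup [Tho05] computed a constant-factor approximation for $k$-median in $\tilde O(m)$ time. General exponents $z$ were treated by Dupré la Tour and Saulpic [DS25] and by Jiang, Jin, Lou, and Lu [JJLL26]. Forster, Nazari, Rao, and Skarlatos [FNRS26] then reached $\tilde O(m)$ time for every constant $z$. Thus the static running time does not depend on $k$.

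**Dynamic point sets.** When points enter and leave a fixed metric space, a constant-factor approximation can be maintained with update time $\tilde O(k)$ [BCF25]. Such algorithms look distances up in an oracle. They do not transfer to graphs, where distances have to be computed and one update can change most of them.

**Dynamic graphs.** Cruciani, Forster, Goranci, Nazari, and Skarlatos [CFGNS24] maintain constant-factor approximations for $k$-center with amortized update time $k\,n^{o(1)}$, under either insertions or deletions. The work closest to ours is by Cruciani, Forster, and Skarlatos [CFS26], who study $(k,z)$-clustering under insertions against an oblivious adversary. In total time $m^{1+o(1)}$ they maintain a constant-factor solution that uses $k\cdot\mathrm{polylog}(n)$ centers. Reducing it to $k$ centers raises their total time to $\tilde O(k\,m^{1+o(1)}+k^{1+1/c}m)$, for a constant $c\geq1$ on which the ratio depends.

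For large $k$, this is no better than recomputing on a sparse graph after each update. For deletions we know of no earlier algorithm beyond recomputation, on the graph itself or on a dynamic spanner. This leaves the following question.

> Can a constant-factor $(k,z)$-clustering be maintained under edge deletions? Can a whole sequence of deletions, or of insertions, be processed in about the time of one static computation, whatever the value of $k$?

### 1.1 Our Contributions

We answer both parts positively. Let $\mathrm{OPT}_k$ be the optimal cost with $k$ centers in the current graph. Let $m$ count the vertices and all edges that are ever present.

**Theorem 1.1.** *Let $z\ge1$ be a constant, and let $G$ be a weighted undirected graph that undergoes only edge deletions or only edge insertions, chosen by an oblivious adversary. There is a randomized algorithm with total update time $m^{1+o(1)}$ that maintains, for all $k\ge1$ simultaneously, a set $C_k$ of at most $k$ centers, an assignment $\sigma_k:V\to C_k$, and a number $E_k$. With high probability, at all times and for all $k$,*
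$$\mathrm{OPT}_k\;\le\;\sum_{v\in V}d(v,\sigma_k(v))^z\;\le\;E_k\;\le\;2^{O(z)}\cdot\mathrm{OPT}_k .$$
*Given $k$, the algorithm returns $E_k$ or any value $\sigma_k(v)$ in $\tilde O(1)$ time, and it lists $C_k$ in $\tilde O(k)$ time.*

The subpolynomial factor comes only from single-source shortest paths (SSSP). The algorithm runs $\mathrm{polylog}(n)$ instances of partially dynamic approximate SSSP and spends $\tilde O(m)$ further time.

When $k$ is fixed in advance, the centers can be kept explicitly, with every change reported.

**Theorem 1.2.** *For any $k\ge1$ and constant $z\ge1$, an explicit $2^{O(z)}$-approximate $(k,z)$-clustering solution can be maintained with high probability in total time $m^{1+o(1)}$:*

1. *under edge deletions, against an oblivious adversary, with $\tilde O(n)$ changes to the solution in total;*
2. *under edge insertions, against an adaptive adversary, with $O(k\log n)$ changes in total.*

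Part 1 is our main result. Part 2 improves on the main theorem of [CFS26] in both the running time and the adversary model. For $k$-median and $k$-means the ratio is an absolute constant. It is large, and we have not tried to optimize it.

We do not handle sequences that mix insertions and deletions. Appendix A shows that our time bound for such sequences, even with $k=3$, would give constant-stretch distance oracles with almost-linear preprocessing and subpolynomial amortized query time. We know of no such oracle, even for static graphs.

**Ideas from earlier work.** Comparing the size of a ball with a price, and matching optimal centers to disjoint heavy balls, go back to Mettu and Plaxton [MP03]. Berns, Hegeman, and Pemmaraju [BHP12] combine such radii with ruling sets, and Bandyapadhyay et al. [BIPP18] compute them on graphs. Ruling sets are also an obstacle in massively parallel clustering [CKP26, CJJLW26].

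Opening random points in dense regions is in the spirit of Meyerson [Mey01]. We estimate ball sizes by sampling, as Cohen [Coh97] does, and we identify an isolated sample bit by bit, as in graph sketching [AGM12]. Combining solutions at two thresholds to meet the budget $k$ appears in [JV01] and, for dynamic $k$-center, in [BCFLP24]. Restarting with fresh randomness is the switching technique of [BJWY20].

### 1.2 Structure of the Paper

Section 2 explains the ideas and Section 3 fixes notation. Section 4 extracts local information from SSSP. Section 5 maintains a set of *sites* for each price per center. Section 6 turns the sites into solutions with at most $k$ centers and proves both theorems.

## 2 Technical Overview

### 2.1 Challenges in the Decremental Setting

Under insertions, the cost of a fixed solution never grows, and opening a center amounts to inserting an edge at a super-source. Under deletions both facts work against us. Any deletion may force us to open a center, and a decremental SSSP algorithm cannot accept a new source. Restarting it for every new center brings back a factor of $k$.

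We therefore never compute distances from the current solution. All our source sets shrink together with the graph. Examples are a fixed random sample, and the sampled vertices whose neighborhood is still large. Whether a vertex is close to such a set is a bit that flips at most once. From polylogarithmically many bits, a vertex learns the approximate sizes of its balls and the names of nearby sources. All of this information changes only $\tilde O(n)$ times in total.

### 2.2 Sites for a Fixed Price

Fix a price $\lambda$ per center, and call $B(v,r)$ *heavy* if $|B(v,r)|\,r^z\ge\lambda$. We want a set of sites such that every heavy ball is close to a site, while the number of sites is not much larger than necessary. The static approach takes a maximal family of well-separated heavy balls. The graph of conflicts between these balls can be dense, and we cannot afford to maintain it.

We first represent each heavy ball by a sampled vertex, and discard a representative if a much smaller heavy ball is nearby. The remaining representatives lie in two kinds of regions.

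- In a sparse region, a representative has polylogarithmically many conflicts. We list them and maintain a maximal independent set, whose members we call *leaders*.
- In a crowded region we give up on separation and use a much thinner random sample, whose members we call *anchors*.

The key point is that anchors are affordable. A crowded region contains no smaller heavy ball, so no single center serves much of it cheaply. Any solution therefore pays $\Omega(\lambda)$ per anchor, or spends *two* centers per anchor. This factor of two lets us compare our number of sites with the size of any solution $O$ with no multiplicative loss:
$$\#\text{sites}\;\le\;|O|+5\,\mathrm{cost}(O)/\lambda .$$

### 2.3 From Sites to k Centers

The proof of this inequality gives more. If there are at least $k$ sites, then all but $O(\mathrm{OPT}_k/\lambda)$ optimal centers are matched one-to-one with leaders. Each leader picks the best center among the few sampled vertices around it, and thereby serves the matched cluster within a constant factor. Each unmatched cluster costs only $O(\lambda)$ extra, because all heavy balls are covered.

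To open at most $k$ centers we use two prices $\mu\le\lambda$ whose ratio is constant. The sites at price $\lambda$ number at most $k$, and they tell us which sites at price $\mu$ are needed for the covering. We fill the remaining budget arbitrarily. No static clustering algorithm is ever called.

## 3 Preliminaries

The graph $G=(V,E,w)$ is simple and undirected. It has a fixed set of $n\ge2$ vertices and integer weights in $[1,W]$, where $W=n^{O(1)}$. It is *partially dynamic* if it undergoes only deletions or only insertions. We write $d(u,v)$ for the current distance, which may be infinite, and $B(X,r)=\{v:d(v,X)\le r\}$ for a vertex or vertex set $X$.

**Definition 3.1.** The cost of a set $C\subseteq V$ is $\mathrm{cost}(C)=\sum_{v\in V}d(v,C)^z$, and $\mathrm{OPT}_k$ is the least cost of a set of at most $k$ vertices.

The notation $\tilde O(\cdot)$ hides polylogarithmic factors in $n$ and factors depending on $z$. Arithmetic on costs takes unit time. An event holds *with high probability* if it fails with probability at most $n^{-c}$, for a constant $c$ of our choice. The adversary is oblivious except in the proof of Theorem 1.2(2).

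A *sample at rate $p$* contains each vertex independently with probability $\min(p,1)$. Different samples are independent, and each is drawn once at the start. We use Hoeffding's inequality and the following Chernoff bound: a sum of independent indicators with mean at most $M$ exceeds $2M$ with probability at most $e^{-M/3}$.

A changing vertex set is *monotone* if it only loses vertices when $G$ undergoes deletions, or only gains vertices when $G$ undergoes insertions. Intersections of monotone sets are monotone.

Our only external tool is the following lemma. For deletions it is Theorem 1.1 of [BPS21]. For insertions it is due to Liu [Liu25], and it is also stated in Section 3 of [CFS26].

**Lemma 3.2 (partially dynamic SSSP).** *Given a partially dynamic graph, a source $s$, and $\epsilon\ge1/\mathrm{polylog}(n)$, a deterministic algorithm explicitly maintains estimates $\delta(v)$ with $d(s,v)\le\delta(v)\le(1+\epsilon)\,d(s,v)$ for all $v$, in total time $m^{1+o(1)}$.*

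## 4 Local Information from Shortest Paths

Let $b=\lceil\log_2n\rceil$ and $\eta=1/(4b+4)$. Give the vertices distinct $b$-bit names.

**Lemma 4.1 (proximity).** *For a monotone set $X$ and $r>0$, one SSSP instance deterministically maintains a monotone set $\mathrm{Near}(X,r)$ with*
$$B(X,r)\subseteq\mathrm{Near}(X,r)\subseteq B(X,(1+\eta)r).$$

*Proof.* Multiply all weights by $3/\eta$, and join a new source to every vertex of $X$ by an edge of weight $1$. Since $X$ is monotone, this graph is partially dynamic. Apply Lemma 3.2 with $\epsilon=\eta/3$. For $v\notin X$, the rescaled estimate lies between $d(v,X)$ and $(1+\eta/3)^2d(v,X)\le(1+\eta)d(v,X)$. For $v\in X$ use the estimate $0$.

Under deletions, keep $v$ in the set until its estimate first exceeds $(1+\eta)r$. Under insertions, add $v$ when its estimate is first at most $(1+\eta)r$. Both inclusions hold because $d(v,X)$ moves in one direction only. ∎

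**Lemma 4.2 (ball sizes).** *For $h,r>0$, we can maintain with $O(\log n)$ SSSP instances a monotone set $\mathrm{Big}(h,r)$ such that, with high probability, at all times and for all $v$,*
$$|B(v,r)|\ge h\;\Longrightarrow\;v\in\mathrm{Big}(h,r)\;\Longrightarrow\;|B(v,2r)|\ge h/2 .$$

*Proof.* If $h\le1$, take $V$. Otherwise draw $T=\Theta(\log n)$ samples $R_1,\dots,R_T$ at rate $1/h$. Let $\mathrm{Big}(h,r)$ consist of the vertices that lie in at least $0.56\,T$ of the sets $\mathrm{Near}(R_i,r)$. This set is monotone.

If $|B(v,r)|\ge h$, each sample meets $B(v,r)$ with probability at least $1-1/e>0.63$. If $|B(v,2r)|<h/2$, each sample meets $B(v,2r)$ with probability less than $1/2$. Apply Hoeffding's inequality and a union bound over vertices and times. ∎

The next lemma recovers the names of nearby sources from distance estimates alone.

**Lemma 4.3 (lists).** *Let $X$ be a monotone set whose evolution is independent of the random bits used here. Let $r>0$ and $\kappa\ge1$. With $\tilde O(\kappa)$ SSSP instances we can maintain, for every vertex $v$, a list $L(v;X,r)$ that has size $\tilde O(\kappa)$ and changes $\tilde O(\kappa)$ times in total. With high probability, at all times:*

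- *(a) $L(v;X,r)\subseteq X\cap B(v,2r)$;*
- *(b) if $X\cap B(v,r)\neq\emptyset$, then $L(v;X,r)\ne\emptyset$;*
- *(c) if $|X\cap B(v,2r)|\le\kappa$, then $X\cap B(v,r)\subseteq L(v;X,r)$.*

*Proof.* Let $r_j=(1+\eta)^{2j}r$, so that $r_{b+1}\le2r$. A *probe* consists of an index $j\in\{0,\dots,b\}$ and a sample $R$ at a rate $p\in\{2^{-1},\dots,2^{-b-2}\}$. Put $Z=X\cap R$, and let $Z_{i,a}$ be the set of vertices of $Z$ whose $i$-th bit is $a$. The probe *reports* the name $x$ at $v$ if
$$v\in\mathrm{Near}(Z,r_j)\qquad\text{and}\qquad v\notin\mathrm{Near}\big(Z_{i,1-x_i},(1+\eta)r_j\big)\ \text{ for all }i .$$
We run $\Theta(\kappa\log n)$ independent probes for every pair $(j,p)$. The list of $v$ is the set of names reported at $v$.

Suppose a probe reports $x$. By the first condition, some $y\in Z$ is within distance $(1+\eta)r_j$ of $v$. Then $v\in\mathrm{Near}(Z_{i,y_i},(1+\eta)r_j)$ for every $i$, so $x=y$. This proves (a), and it shows that a probe reports at most one name at $v$. The report is determined by $2b+1$ bits, each of which flips at most once. The bounds on size and changes follow.

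Conversely, if $Z\cap B(v,r_{j+1})=\{x\}$ and $d(v,x)\le r_j$, then the probe reports $x$. Let $n_j=|X\cap B(v,r_j)|$. Given $j$ with $n_j\ge1$, choose $p$ with $1/(4n_{j+1})<p\le1/(2n_{j+1})$. Each $x\in X\cap B(v,r_j)$ is then reported with probability at least $p(1-p)^{n_{j+1}-1}\ge1/(8n_{j+1})$.

For (c), take $j=0$, where this probability is at least $1/(8\kappa)$. For (b), note that $1\le n_0\le\dots\le n_{b+1}\le2^b$, so some $j\le b$ has $n_{j+1}\le2n_j$. For this $j$, a probe reports something with probability at least $n_j/(8n_{j+1})\ge1/16$. The repetitions and a union bound finish the proof. ∎

The *witness* of a nonempty list is its member with the smallest name.

## 5 Maintaining Sites for a Fixed Price

**Parameters.** Let $\tau=2000$, let $\alpha$ be a sufficiently large constant, and put
$$K=8\alpha\tau^z\ln n,\qquad\kappa=\lceil2\alpha K\ln n\rceil=O(\log^2n).$$
All lists use this value of $\kappa$ and their own random bits.

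A *price* is a power of two in an interval $[\lambda_{\min},\lambda_{\max}]$ with $\lambda_{\min}=\Omega(1)$ and $\lambda_{\max}=n^{O(1)}$. Section 6.3 fixes this interval. The *scales* are the powers of $\tau$ from $r_{\min}$ to $r_{\max}$, chosen so that
$$r_{\min}\le\tau^{-2},\qquad r_{\min}^z\le\lambda_{\min},\qquad(r_{\max}/\tau)^z\ge\lambda_{\max}.$$
There are $O(\log n)$ prices and $O(\log n)$ scales. We run the algorithm of this section for every price $\lambda$.

### 5.1 The Algorithm

**State of the algorithm.** For a scale $r$, let $h_r=\lambda/r^z$, and call $B(v,r)$ *heavy* if it has at least $h_r$ vertices. Draw a sample $Q_r$ at rate $\alpha\ln n/h_r$ and a sample $Q'_r$ at rate $2\alpha\ln n/(Kh_r)$. Maintain the monotone sets
$$H_r=Q_r\cap\mathrm{Big}(h_r,2r),\qquad D_r=\mathrm{Big}(Kh_r,50r),\qquad A_r=Q'_r\cap\mathrm{Near}(D_r,100r).$$
The set $H_r$ represents the heavy balls, $D_r$ marks the crowded regions, and $A_r$ holds the possible anchors.

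**The forest.** We maintain a forest whose leaves are the vertices of $G$ and whose inner *nodes* are the pairs $(f,r)$ with $f\in H_r$. Its roots are additional objects called *sites*. Each site has a scale and is located at a vertex, with which we identify it when measuring distances. Parents are chosen as follows.

1. **Leaves.** Let $\rho_\lambda(v)$ be the smallest scale $r$ with $L(v;H_r,r)\ne\emptyset$. The parent of $v$ is $(f,r)$, where $f$ is the witness of that list.

2. **Descent.** If $r>r_{\min}$ and $L(f;H_{r/\tau},\tau r)$ has a witness $g$, the parent of $(f,r)$ is $(g,r/\tau)$. Otherwise the node is *minimal*. Let $M_r\subseteq H_r$ be the set of vertices of the minimal nodes of scale $r$.

3. **Anchors.** A minimal node $(f,r)$ is *crowded* if $L(f;D_r,250r)\neq\emptyset$. Its parent is then the *anchor* of scale $r$ located at the witness of $L(f;A_r,600r)$. An anchor is a site as long as it has a child.

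4. **Leaders.** The other minimal nodes are *free*. Two free nodes of scale $r$ *conflict* if each appears in the list $L(\,\cdot\,;H_r,25r)$ of the other. We maintain an arbitrary maximal independent set of the conflict graph, and each member creates a site of scale $r$ called a *leader*. A member points to its own site. Every other free node points to the site of a member with which it conflicts.

Let $\pi_\lambda(v)$ be the site above the leaf $v$, and let $N_\lambda$ be the number of sites. The *territory* of a leader $\ell$ of scale $r$ is $B(\ell,12r)$, and its *core* is $B(\ell,4r)$.

### 5.2 Analysis

For the analysis only, define
$$Y_r=\mathrm{Near}(D_r,100r)\cap B(M_r,1200r).$$
Every anchor of scale $r$ lies in $Q'_r\cap Y_r$.

#### 5.2.1 The Random Events

**Lemma 5.1.** *With high probability, the guarantees of Section 4 and the following statements hold at all times, for all prices and scales. Balls may have any center and radius.*

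- *(a) Every ball with at least $h_r/4$ vertices meets $Q_r$, and every ball with at least $Kh_r/2$ vertices meets $Q'_r$.*
- *(b) Every ball with at most $Kh_r$ vertices contains at most $\kappa$ vertices of $Q_r$.*
- *(c) If $|Y_r|\ge Kh_r/2$, then $|Q'_r\cap Y_r|\le|Y_r|/(2\tau^zh_r)$.*

*Proof.* There are polynomially many balls over all times, and they are independent of the samples. In (a), a given ball is missed with probability at most $n^{-\alpha/4}$. In (b), the mean is at most $\alpha K\ln n\le\kappa/2$, and the Chernoff bound applies.

For (c), note that $Q'_r$ plays no part in defining $D_r$ or $M_r$. So $Y_r$ is independent of $Q'_r$. Given $Y_r$, the mean of $|Q'_r\cap Y_r|$ is at most $|Y_r|/(4\tau^zh_r)$. This quantity is at least $\alpha\ln n$ when $|Y_r|\ge Kh_r/2$. Apply the Chernoff bound and a union bound. ∎

From now on we assume these events. The rest of the analysis is deterministic.

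**Lemma 5.2.** *For every scale $r$:*

- *(a) every heavy ball $B(v,r)$ meets $H_r$;*
- *(b) every $f\in H_r$ has $|B(f,4r)|\ge h_r/2$;*
- *(c) every free node $(f,r)$ has $d(f,D_r)>250r$ and $|Q_r\cap B(f,50r)|\le\kappa$.*

*Proof.* A heavy ball $B(v,r)$ contains some $f\in Q_r$, and $B(f,2r)\supseteq B(v,r)$. Hence $f\in H_r$, which proves (a). Part (b) is Lemma 4.2.

In (c), the list $L(f;D_r,250r)$ is empty, so $d(f,D_r)>250r$. In particular $f\notin D_r$, so $|B(f,50r)|<Kh_r$. Now apply Lemma 5.1(b). ∎

#### 5.2.2 Covering and Separation

**Lemma 5.3 (covering).** *All parents are well defined, and:*

- *(a) if $B(v,r)$ is heavy, then $\rho_\lambda(v)\le r$;*
- *(b) the site $\pi_\lambda(v)$ has scale at most $\rho_\lambda(v)$, and $d(v,\pi_\lambda(v))\le4\tau\rho_\lambda(v)$;*
- *(c) if $s$ is a site of scale $r$, then $\tau r$ is a scale and $B(s,\tau r)$ is heavy.*

*Proof.* At the two largest scales we have $h_r\le1$ and $H_r=V$. Therefore $\rho_\lambda(v)$ exists, and no node of scale $r_{\max}$ is minimal.

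If $(f,r)$ is crowded, some $x\in D_r$ is within distance $500r$ of $f$. The ball $B(x,100r)$ has at least $Kh_r/2$ vertices, so it contains a vertex of $Q'_r$. That vertex belongs to $A_r$ and is within $600r$ of $f$. So the list in rule 3 is nonempty.

Part (a) follows from Lemmas 5.2(a) and 4.3(b).

For (b), we show by induction on $r$ that a node of scale $r$ is within $3\tau r$ of its site. A minimal node is within $1200r$ of its site. Any other node is within $2\tau r+3\tau(r/\tau)\le3\tau r$. The step from the leaf adds at most $2\rho_\lambda(v)$. Scales never increase on the way to the root.

For (c), a leader has $|B(s,4r)|\ge h_r/2$. An anchor is within $200r$ of $D_r$, so $|B(s,300r)|\ge Kh_r/2$. In both cases $|B(s,\tau r)|\ge h_r/2\ge h_{\tau r}$. ∎

**Lemma 5.4 (separation).**

- *(a) Every $v\in B(M_r,1202r)$ satisfies $|B(v,r/\tau)|<\tau^zh_r$.*
- *(b) The territories of all leaders and the sets $B(Y_r,r)$, taken over all scales, are pairwise disjoint.*

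*Proof.* (a) If $r=r_{\min}$, the ball is $\{v\}$ and $h_r\ge1$. Otherwise $\tau^zh_r=h_{r/\tau}$. If the ball were heavy, Lemma 5.2(a) would give a vertex of $H_{r/\tau}$ within $1203r\le\tau r$ of a vertex of $M_r$. This contradicts minimality.

(b) All the sets of scale $r$ lie in $B(M_r,1201r)$. Suppose that this set meets $B(M_{r'},1201r')$ for a scale $r'<r$. Then some $f\in M_r$ and $g\in M_{r'}$ have $d(f,g)\le1202r$. If $r'=r/\tau$, this contradicts the minimality of $(f,r)$. If $r'\le r/\tau^2$, then
$$|B(g,r/\tau)|\ge|B(g,4r')|\ge h_{r'}/2\ge\tau^zh_r,$$
which contradicts (a).

Now fix the scale $r$. By Lemmas 5.2(c) and 4.3(c), two free nodes at distance at most $25r$ conflict. So leaders are more than $25r$ apart, and their territories are disjoint. Finally, $B(Y_r,r)\subseteq B(D_r,201r)$, whereas every leader is more than $250r$ from $D_r$. ∎

#### 5.2.3 The Number of Sites

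Let $O$ be any set of centers with finite cost $\Phi$. For $X\subseteq V$, write $\Phi(X)=\sum_{v\in X}d(v,O)^z$.

Call a leader $\ell$ of scale $r$ *cheap* if $\Phi(B(\ell,4r))<\lambda/4$. For a cheap leader, define
$$s_\ell=\big(4\,\Phi(B(\ell,4r))/h_r\big)^{1/z}<r .$$
The core has at least $h_r/2$ vertices. By Markov's inequality, at most $h_r/4$ of them are farther than $s_\ell$ from $O$. Therefore
$$\text{at least }h_r/4\text{ vertices of the core are within distance }s_\ell\text{ of }O. \tag{1}$$
Their nearest centers lie in $B(\ell,5r)$, so the territory of a cheap leader contains a center of $O$. Call a cheap leader *clean* if its territory contains exactly one.

**Lemma 5.5.** *Let $q\geq 0$ be $|O|$ minus the number of clean leaders. Then*
$$N_\lambda+q/2\;\le\;|O|+5\Phi/\lambda .$$

*Proof.* We first count the anchors. Let $u_r=|O\cap B(Y_r,r)|$ and $u=\sum_ru_r$. Suppose there is an anchor of scale $r$. Then some $x\in D_r$ is within $500r$ of $M_r$. The ball $B(x,100r)$ lies in $Y_r$, so $|Y_r|\ge Kh_r/2$.

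By Lemma 5.4(a), at most $u_r\tau^zh_r$ vertices of $Y_r$ are within $r/\tau$ of $O$. Every other vertex of $Y_r$ costs more than $(r/\tau)^z=\lambda/(\tau^zh_r)$. Hence
$$|Y_r|\le\tau^zh_r\big(u_r+\Phi(Y_r)/\lambda\big).$$
By Lemma 5.1(c), there are at most $(u_r+\Phi(Y_r)/\lambda)/2$ anchors of scale $r$. The sets $Y_r$ are disjoint, so there are at most $u/2+\Phi/(2\lambda)$ anchors in all.

Next we count the leaders. The cores are disjoint, so at most $4\Phi/\lambda$ leaders are not cheap. Exactly $|O|-q$ leaders are clean. Let $u'$ be the number of centers of $O$ in the territories of the cheap leaders that are not clean. There are at most $u'/2$ such leaders.

By Lemma 5.4(b), we have $u+u'\le q$. Adding up,
$$N_\lambda\le\frac u2+\frac\Phi{2\lambda}+\frac{4\Phi}\lambda+(|O|-q)+\frac{u'}2\le|O|-\frac q2+\frac{5\Phi}\lambda. \qquad∎$$

#### 5.2.4 Update Time

**Lemma 5.6.** *The forest has depth $O(\log n)$ and undergoes $\tilde O(n)$ changes in total. It can be maintained with $\tilde O(1)$ SSSP instances and $\tilde O(m)$ further time.*

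*Proof.* After an edge update, we update the sets $\mathrm{Big}$, then $H_r$ and $D_r$, then $A_r$, and then the lists. This takes $\tilde O(1)$ SSSP instances. Call a change to one list, or to the membership of one vertex in one of these sets, an *event*. There are $\tilde O(n)$ events in total.

Rules 1–3 at a vertex depend only on its own lists and memberships. A counter of children tells us whether an anchor is a site.

The conflict graph has maximum degree $\tilde O(1)$, because conflicts require mutual listing. An event changes $\tilde O(1)$ of its nodes and edges. After such a change, we repair the independent set in the usual way. If two members have become adjacent, we remove one. We then greedily add those nodes around the change, or around a removed member, that have no neighbor in the set. This takes $\tilde O(1)$ time and changes $\tilde O(1)$ parents.

Every step between inner nodes lowers the scale, which bounds the depth. ∎

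## 6 From Sites to (k, z)-Clustering

Fix two prices $\mu\le\lambda$. In Sections 6.1 and 6.2, the sets $Q_r$ and $H_r$, the numbers $h_r=\mu/r^z$, and all sites refer to the price $\mu$, unless we say otherwise.

### 6.1 The Algorithm

**Required sites.** A site is *required* if it equals $\pi_\mu(s)$ for some vertex $s$ at which a site of price $\lambda$ is located. At most $N_\lambda$ sites are required. A *selection* is any set of sites that contains all the required ones. The *default site* of a vertex $v$ is the required site $\pi_\mu(\pi_\lambda(v))$, and its *default charge* is
$$U(v)=\big(5\tau^2\rho_\lambda(v)\big)^z .$$

**Distances to sampled vertices.** For every scale $r$, we also maintain the lists $L(v;Q_r,2^j)$ for $0\le j\le\log_2(2nW)$. Define $\tilde d_r(v,v)=0$. For $c\neq v$, let $\tilde d_r(v,c)=2^{j+1}$ for the smallest $j$ with $c\in L(v;Q_r,2^j)$, and let it be $\infty$ if there is no such $j$. Then $\tilde d_r(v,c)\ge d(v,c)$ always holds.

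**Choosing the centers.** A node $(f,r)$ *captures* a vertex $v$ if $f\in L(v;H_r,6r)$. A leader captures the same vertices as its node. For every node and every vertex $c$, put
$$g_r(f,c)=\sum_{v\text{ captured by }(f,r)}\max\big(0,\;U(v)-\tilde d_r(v,c)^z\big).$$
The *center* $c(\ell)$ of a leader $\ell$ of scale $r$ maximizes $g_r(\ell,c)$ over $c\in L(\ell;Q_r,6r)\cup\{\ell\}$. The maximum value is its *gain* $g(\ell)$. The center of an anchor is its own vertex, and its gain is $0$.

**The solution.** A selection $S$ gives the centers $c(S)=\{c(s):s\in S\}$ and the estimate
$$E(S)=\sum_{v\in V}U(v)-\sum_{s\in S}g(s).$$
If $v$ is captured by a leader $\ell\in S$ of scale $r$ and $\tilde d_r(v,c(\ell))^z<U(v)$, we assign $v$ to $c(\ell)$. Otherwise we assign $v$ to the center of its default site.

### 6.2 Analysis

#### 6.2.1 Approximation Ratio

**Lemma 6.1.** *For every selection $S$, the assignment maps into $c(S)$ and has cost at most $E(S)$.*

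*Proof.* Let $\rho=\rho_\lambda(v)$ and $s=\pi_\lambda(v)$. By Lemma 5.3(b), $d(v,s)\le4\tau\rho$ and $s$ has some scale $r\le\rho$. By Lemma 5.3(c), the ball $B(s,\tau r)$ is heavy at price $\lambda$, and hence at price $\mu$. So $\rho_\mu(s)\le\tau\rho$.

The default site $\pi_\mu(s)$ is therefore within $4\tau^2\rho$ of $s$, and its center is within a further $12\tau\rho$. In total, this center is within $5\tau^2\rho$ of $v$. So the default assignment costs at most $U(v)$.

A leader captures only vertices of its territory, so each vertex is captured by at most one leader. Thus $E(S)$ is a sum with one term per vertex. The term is $\min(U(v),\tilde d_r(v,c(\ell))^z)$ if $v$ is captured by a leader $\ell\in S$ of scale $r$, and it is $U(v)$ otherwise. Each term bounds the cost of its vertex. ∎

**Lemma 6.2.** *There is a constant $\Gamma=2^{O(z)}$, depending only on $z$, such that for all prices $\mu\le\lambda$, every selection $S$, and every set $O$ of finite cost $\Phi$,*
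$$E(S)\;\le\;\Gamma\cdot\Big(\frac\lambda\mu\,\Phi+\lambda\max(0,|O|-|S|)\Big).$$

*Proof.* Write $x\lesssim y$ for $x\le2^{O(z)}y$. Partition $V$ into clusters $V_o$, $o\in O$, according to the nearest center. Call $o$ *matched* if it lies in the territory of a clean leader that belongs to $S$. Apply Lemma 5.5 at price $\mu$ and use $|S|\le N_\mu$. The number of unmatched centers is then at most
$$q+(N_\mu-|S|)\;\le\;10\Phi/\mu+2(|O|-|S|). \tag{2}$$

Let $R(o)$ be the smallest scale $r$ at which $B(o,r)$ is heavy at price $\lambda$. For any vertex $v$ and any scale $r\ge d(v,o)+R(o)$, the ball $B(v,r)$ contains $B(o,R(o))$ and is heavy too. By Lemma 5.3(a),
$$\rho_\lambda(v)\le\tau\big(d(v,o)+R(o)\big). \tag{3}$$
If no scale is that large, (3) holds because $\rho_\lambda(v)\le r_{\max}$.

*Unmatched centers.* Let $R=R(o)$. The ball $B(o,R/\tau)$ has fewer than $\lambda(\tau/R)^z$ vertices. This follows from the minimality of $R$, or from $r_{\min}^z\le\lambda$ if $R=r_{\min}$. By (3), each vertex of this ball has $U(v)\lesssim R^z$, and each vertex outside it has $U(v)\lesssim d(v,o)^z$. Hence
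$$\sum_{v\in V_o}U(v)\lesssim\Phi(V_o)+\lambda. \tag{4}$$

*Matched centers.* Let $o$ be matched with the leader $\ell$ of scale $r$. Since $\ell$ is clean, (1) gives $d(o,\ell)\le5r$ and $|B(o,s_\ell)|\ge h_r/4$. Let $I_o=V_o\cap B(o,r/\tau)$ be the inner part of the cluster.

As $s_\ell<r$, the ball around $o$ is heavy at price $\lambda$ for every scale that is at least $r(4\lambda/\mu)^{1/z}$. Thus $R(o)\le\tau r(4\lambda/\mu)^{1/z}$. Every $v\in V_o\setminus I_o$ has $r<\tau\,d(v,o)$, so (3) gives
$$\sum_{v\in V_o\setminus I_o}U(v)\lesssim\frac\lambda\mu\,\Phi(V_o). \tag{5}$$

For the inner part, Lemma 5.1(a) provides a vertex $c^*\in Q_r\cap B(o,s_\ell)$. By Lemma 5.2(c), $B(\ell,50r)$ contains at most $\kappa$ vertices of $Q_r$, and hence of $H_r$. We may therefore apply Lemma 4.3(c) three times.

- We have $d(\ell,c^*)\le6r$, so $c^*\in L(\ell;Q_r,6r)$.
- Every $v\in I_o$ has $d(v,\ell)\le6r$ and $B(v,12r)\subseteq B(\ell,18r)$. So $\ell$ captures $v$.
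- Every $v\in I_o\setminus\{c^*\}$ has $1\le d(v,c^*)\le2r$. The least power of two $2^j\ge d(v,c^*)$ satisfies $B(v,2^{j+1})\subseteq B(\ell,14r)$. So $\tilde d_r(v,c^*)\le4\,d(v,c^*)$.

It follows that $g(\ell)\ge\sum_{v\in I_o}\big(U(v)-4^z(d(v,o)+s_\ell)^z\big)$. By Lemma 5.4(a), $|I_o|<\tau^zh_r$. Using the definition of $s_\ell$,
$$\sum_{v\in I_o}U(v)-g(\ell)\;\lesssim\;\Phi(V_o)+h_rs_\ell^z\;=\;\Phi(V_o)+4\,\Phi(B(\ell,4r)). \tag{6}$$

Distinct matched centers have distinct leaders, the cores are disjoint, and all gains are nonnegative. Summing (4), (5), and (6) gives
$$E(S)\lesssim\frac\lambda\mu\,\Phi+\lambda\cdot\#\{\text{unmatched centers}\}.$$
Now apply (2). ∎

#### 6.2.2 Update Time

Order the sites so that the required ones come first, and break ties by fixed identifiers. Let $S_k$ consist of the first $\min(k,N_\mu)$ sites. If $N_\lambda\le k$, then $S_k$ is a selection.

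**Lemma 6.3.** *With $\tilde O(1)$ SSSP instances and $\tilde O(m)$ further time, we can support the following for every $k\ge N_\lambda$: return $E(S_k)$ or the assignment of a vertex in $\tilde O(1)$ time, and list $c(S_k)$ in $\tilde O(k)$ time. For one fixed $k$, the set $c(S_k)$ can be maintained explicitly, and it changes $\tilde O(n)$ times in total.*

*Proof.* Every node and site of the forest at price $\mu$ counts the sites of price $\lambda$ located at the leaves below it. A change to either forest alters these counts along $O(1)$ paths of length $O(\log n)$. A site is required exactly when its count is positive.

A vertex $v$ contributes to $\tilde O(1)$ of the sums $g_r(f,c)$, and its contributions depend only on its own lists. We store the nonzero sums in a dictionary and recompute the contributions of $v$ whenever one of its lists changes. A leader recomputes its center, by scanning its $\tilde O(1)$ candidates, whenever one of its sums or lists changes. We also maintain $\sum_vU(v)$.

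By Lemmas 4.3 and 5.6, all these quantities change $\tilde O(n)$ times in total. We keep the ordered sites in a balanced search tree that stores subtree sizes and sums of gains. It yields $E(S_k)$ and membership in $S_k$ in $O(\log n)$ time. To assign $v$, we scan its lists and follow two paths to a root. Each change to the search tree alters $S_k$ in $O(1)$ elements. ∎

### 6.3 Putting Everything Together

Let $\theta$ be the least power of two with $\theta\ge20\Gamma$, and let $\lambda_0$ be the largest power of two with $\lambda_0\le\tau^{-2z}$. Put $\lambda_{\min}=\lambda_0/\theta$, and let $\lambda_{\max}$ be the least power of two above $5n(nW)^z$. We run Section 6.1 for every price $\lambda\ge\lambda_0$, with $\mu=\lambda/\theta$.

For $k\ge n$ the answer is $V$, with cost $0$. So let $k<n$, and call a price $\lambda\ge\lambda_0$ *feasible* if $N_\lambda\le k$.

**Observation 6.4.** *The price $\lambda_0$ is never feasible. If $\mathrm{OPT}_k$ is finite, then $\lambda_{\max}$ is feasible.*

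*Proof.* At price $\lambda_0$, every ball of scale $\tau^{-2}$ is heavy. By Lemma 5.3, each vertex is within distance $4/\tau<1$ of a site, so $N_{\lambda_0}\ge n$. A finite optimum is at most $n(nW)^z$, so Lemma 5.5 gives $N_{\lambda_{\max}}<k+1$. ∎

The next lemma allows the infeasibility of a price to be out of date. This is what lets us avoid switching back and forth between prices under deletions.

**Lemma 6.5.** *Suppose that $\lambda$ is feasible now. Suppose also that $\lambda/2$ was infeasible at some time when no distance was larger than it is now, possibly the present time. Then, for the pair $\lambda$ and $\mu=\lambda/\theta$,*
$$E(S_k)\le2\Gamma\theta\cdot\mathrm{OPT}_k .$$

*Proof.* Since $\lambda$ is feasible, Lemma 5.3(b) shows that $\mathrm{OPT}_k$ is finite. Let $x=k-|S_k|$. Lemma 6.2, applied to an optimal solution, gives
$$E(S_k)\le\Gamma(\theta\,\mathrm{OPT}_k+\lambda x).$$
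It suffices to show that $\lambda x\le20\Gamma\,\mathrm{OPT}_k$.

Assume $x>0$, so that $N_\mu=k-x$. Apply Lemmas 6.1 and 6.2 with both prices equal to $\mu$ and with all sites selected. They show that there is a set $O'$ of at most $k-x$ centers whose current cost satisfies
$$\mathrm{cost}(O')\le\Gamma(\mathrm{OPT}_k+\mu x).$$
At the time when $\lambda/2$ was infeasible, the cost of $O'$ was no larger. Lemma 5.5 at that time, with price $\lambda/2$, gives $k<(k-x)+10\,\mathrm{cost}(O')/\lambda$. Hence
$$\lambda x/10\le\Gamma\,\mathrm{OPT}_k+\Gamma\mu x\le\Gamma\,\mathrm{OPT}_k+\lambda x/20,$$
which is the required bound. ∎

*Proof of Theorem 1.1.* Given $k$, find the smallest feasible price $\lambda$ by scanning the numbers $N_\lambda$. If there is none, then $\mathrm{OPT}_k=\infty$ by Observation 6.4, and we return any one center with $E_k=\infty$. Otherwise $\lambda>\lambda_0$ and $\lambda/2$ is infeasible. We return $C_k=c(S_k)$, its assignment, and $E_k=E(S_k)$.

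Lemmas 6.1 and 6.5 give the inequalities. The events of Lemma 5.1 do not involve $k$, so the guarantee holds for all $k$ together. Lemmas 5.6 and 6.3, summed over the $O(\log n)$ prices, give $\tilde O(1)$ SSSP instances and $\tilde O(m)$ further time. By Lemma 3.2, the total is $m^{1+o(1)}$. ∎

*Proof of Theorem 1.2.* **Deletions.** Let $\lambda$ be the smallest price that has been feasible initially and after every update so far. Output $c(S_k)$ for this price.

While $\mathrm{OPT}_k$ is finite, it was also finite at all earlier times. So $\lambda$ exists by Observation 6.4. Once $\mathrm{OPT}_k$ is infinite, any output will do.

The price $\lambda/2$ was infeasible at some time up to the present, and distances have not decreased since. Hence Lemmas 6.1 and 6.5 apply. The price $\lambda$ only increases, so it changes $O(\log n)$ times. Each change replaces at most $k$ centers, and Lemma 6.3 bounds all other changes.

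**Insertions.** We work in phases. A phase has a fixed output $C$ and a number $\hat E\ge\mathrm{cost}(C)$. Initially $C$ is any single vertex and $\hat E=\infty$. Each phase starts the algorithm of Theorem 1.1 on the current graph with fresh random bits. As soon as $E_k<\hat E/2$, we set $C=C_k$ and $\hat E=E_k$, and begin the next phase.

Insertions do not increase the cost of $C$. So every output satisfies $\mathrm{cost}(C)\le\hat E\le2E_k\le2^{O(z)}\mathrm{OPT}_k$. Finite values of $E_k$ lie between $1$ and $n^{O(1)}$, so there are $O(\log n)$ phases. This gives the bounds on time and on changes.

Now let the adversary see the outputs. Condition on its random bits and on everything before the current phase. Consider the updates it would make if the output stayed $C$ forever. This sequence is independent of the random bits of the phase, and the actual updates of the phase form a prefix of it. Theorem 1.1 therefore applies throughout the phase, including the moment at which it ends. A union bound over the phases completes the proof. ∎

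## Appendix A: Mixing Insertions and Deletions

**Proposition A.1.** *Suppose that a fully dynamic algorithm maintains an $O(1)$-approximate $(3,z)$-clustering solution with preprocessing time $m^{1+o(1)}$ and amortized update time $m^{o(1)}$. Then the distances of any $m$ vertex pairs in a static graph can be approximated within a constant factor in total time $m^{1+o(1)}$.*

*Proof.* Pairs at distance $0$ or $\infty$ are easy to detect. Let $c$ be a large integer constant. For each power of two $1\le\Delta\le2nW$, we distinguish $d(s,t)\le\Delta$ from $d(s,t)\ge2c^2\Delta$. This determines $d(s,t)$ within a factor $O(c^2)$.

Add a hub joined to all vertices by edges of weight $c^2\Delta$. Add four stars with centers $a,a',x,y$, each with $N=\lceil c^{2z}\rceil n$ leaves attached by unit edges. Join $x$ and $y$ by an edge of weight $c\Delta$. For a query $(s,t)$, insert the unit edges $as$ and $a't$, read the solution, and delete them again. The constants hidden below do not depend on $c$.

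If $d(s,t)\le\Delta$, then $\{a,x,y\}$ costs $O(N\Delta^z)$. Any solution with at most one center in the component of $x$ costs at least $N(c\Delta)^z$.

If $d(s,t)\ge2c^2\Delta$, then $\{a,a',x\}$ costs $O(N(c\Delta)^z)$. Any solution with at most one center in the component of $a$ costs at least $N(c^2\Delta/2)^z$.

For large $c$, the algorithm therefore places at least two centers in the component of $x$ in the first case, and at most one in the second. ∎

Abboud, Bringmann, Khoury, and Zamir [ABKZ22] ruled out such distance computations under the 3SUM and APSP hypotheses. Both hypotheses have since been refuted [AV26], so we claim only the reduction and no lower bound.
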